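\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbf R}
\newcommand{\Dx}{\langle D_x\rangle}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof for the linearized Prandtl equation]
{A short proof of Gevrey well-posedness for the linearized Prandtl equation around a non-monotonic shear flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen, Wang and Zhang on the Prandtl equation linearized around a non-monotonic shear flow, keeping their energy inequality and their Sobolev indices. Three elementary identities for one good unknown replace the decomposition of the solution at the critical point. We also prove the $L^\infty_tH^{1/4+\theta,1}_\mu$ bound stated in that theorem for $\theta\le\frac14$, and show that for larger $\theta$ it holds exactly when it holds at the initial time.
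\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Prandtl equation with constant outer flow,
\begin{equation}\label{eq:P}
\left\{\begin{aligned}
&\pa_tu+u\pa_xu+v\pa_yu-\pa_y^2u=0,\qquad \pa_xu+\pa_yv=0,\\
&u|_{y=0}=v|_{y=0}=0,\qquad \lim_{y\to+\infty}u=1,
\end{aligned}\right.
\end{equation}
for the velocity $(u,v)$ of a boundary layer in $\{x\in\R,\ y>0\}$. Recovering $v$ from $u$ costs one derivative in $x$, which the diffusion does not restore. Local well-posedness is known in three main settings.\smallskip

$\bullet$ For data monotone in $y$, it goes back to Oleinik \cite{OS}. Energy proofs in Sobolev spaces were found by Alexandre, Wang, Xu and Yang \cite{AWXY} and by Masmoudi and Wong \cite{MW}.\smallskip

$\bullet$ For analytic data, it is due to Sammartino and Caflisch \cite{SC}.\smallskip

$\bullet$ For data with a non-degenerate critical point, G\'erard-Varet and Masmoudi \cite{GM} reached Gevrey class $\frac74$. Chen, Wang and Zhang \cite{CWZ} reached every class below $2$ for the linearized equation, and Li and Yang \cite{LY} reached class $2$. Dietert and G\'erard-Varet \cite{DG} then removed the structural assumption by means of an auxiliary parabolic problem, and Li, Masmoudi and Yang \cite{LMY} simplified their method.\smallskip

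In the opposite direction, G\'erard-Varet and Dormy \cite{GD} showed that the linearized equation can amplify the tangential frequency $\xi$ at a rate of order $|\xi|^{1/2}$. This instability was analysed further by De Anna and Kortum \cite{DK1,DK2}.

Our aim is a short proof of the full theorem of \cite{CWZ}, whose arXiv numbering we follow. Primes denote $y$-derivatives. Let $U(t,y)$ be the bounded solution of $\pa_tU=U''$ with $U|_{y=0}=0$ and $U|_{t=0}=U_0\in C^3$. We keep the assumptions of \cite[(1.3) and Proposition 2.1]{CWZ}: for some $c>0$ and a small $\delta>0$ (here $\delta\le\frac18$ suffices),
\begin{equation}\label{ass}
\begin{aligned}
&U_0(0)=U_0''(0)=0,\qquad |\pa_y^j(U_0-1)|\le c^{-1}e^{-y}\quad(0\le j\le3),\\
&U_0'(1)=0,\qquad U_0''\ge c\ \text{ on }[\tfrac12,2],\qquad |U_0'|\ge c\delta e^{-y}\ \text{ for }|y-1|\ge\delta.
\end{aligned}
\end{equation}
For a short time $U(t,\cdot)$ has a single critical point $a=a(t)$; see Lemma \ref{lem:shear}. Linearizing \eqref{eq:P} at $(U,0)$ gives
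\begin{equation}\label{eq:L}
\left\{\begin{aligned}
&\pa_tu+U\pa_xu+vU'-\pa_y^2u=0,\qquad v=-\pa_x\int_0^yu\,dz,\\
&u|_{y=0}=0,\qquad\lim_{y\to+\infty}u=0,\qquad u|_{t=0}=u_0.
\end{aligned}\right.
\end{equation}

With $\mu=e^{y/2}$, put $\|f\|_{H^{s,\ell}_\mu}^2=\sum_{j\le\ell}\|\mu\Dx^s\pa_y^jf\|_{L^2}^2$, and write $H^{s,\ell}$ for the space without weight. Set
\[
\sigma=\tfrac12+2\theta,\qquad \Phi(t,\xi)=(1-\lambda t)\langle\xi\rangle^\sigma,\qquad f_\Phi=e^{\Phi(t,D_x)}f.
\]

The theorem involves the following energy. Fix smooth cut-offs with values in $[0,1]$ such that
\begin{align*}
&\phi_1=0\ \text{ for }|y-1|\le\delta,&&\phi_1=1\ \text{ for }|y-1|\ge2\delta,\\
&\phi_2=1\ \text{ for }|y-1|\le2\delta,&&\phi_2=0\ \text{ for }|y-1|\ge3\delta,\\
&\phi_3=1\ \text{ on }[\tfrac34,\tfrac74],&&\phi_3=0\ \text{ outside }[\tfrac12,2].
\end{align*}
Let $\varphi(t,y)\ge0$ be a truncation of $|y-a(t)|$. By this we mean any Lipschitz function which vanishes at $y=a(t)$ and outside $[\frac12,2]$, and satisfies $\phi_1+\varphi\ge c'|y-a|$ on $[\frac12,2]$ for some $c'>0$. Fix $\theta_1>0$ with
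\begin{equation}\label{theta1}
\frac{\theta_1}{1+\theta_1}\le16\theta.
\end{equation}
This covers the choice $(1-8\theta)(1+\theta_1)<1$ made in \cite{CWZ}. Define
\begin{gather*}
w=U'u'-U''u,\qquad h=\phi_3(U'')^{-\frac12}u',\\
\alpha_1=e^{-\frac y2}\phi_1(U')^{-2},\qquad\alpha_2=\phi_2,\qquad\alpha_3=\varphi^{\frac{1+\theta_1}2},
\end{gather*}
so that $w$, $\alpha_1w$, $\alpha_2w$ are the unknowns $w_2$, $\overline w_1$, $\overline w_2$ of \cite{CWZ}. Finally,
\begin{align*}
\cE&=\|\alpha_1w_\Phi\|_{H^{\frac12,0}}^2+\|\alpha_2w_\Phi\|_{H^{\frac38,0}}^2+\|\alpha_3w_\Phi\|_{H^{\frac12,0}}^2+\|h_\Phi\|_{L^2}^2,\\
\cD&=\|(\alpha_1w_\Phi)'\|_{H^{\frac12,0}}^2+\|(\alpha_2w_\Phi)'\|_{H^{\frac38,0}}^2+\|\alpha_3w_\Phi'\|_{H^{\frac12,0}}^2+\|h_\Phi'\|_{L^2}^2,
\end{align*}
and $\cG$ is $\cE$ with each of the four tangential indices raised by $\frac14+\theta$.

\begin{theorem}\label{thm}
Assume \eqref{ass} and let $\theta\in(0,\frac12]$. For every large $\lambda$ there is $T>0$ with the following property. If $e^{\Dx^\sigma}u_0\in H^{\frac12,1}_\mu$ and $u_0|_{y=0}=0$, then \eqref{eq:L} has a unique weak solution $u\in L^2(0,T;H^{0,1}_\mu)$. Moreover:

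{\rm(i)} For $t\in[0,T]$,
\begin{equation}\label{energy}
\cE(t)+\lambda\int_0^t\cG\,d\tau+\int_0^t\cD\,d\tau\le\cE(0)<\infty,
\end{equation}
and $u_\Phi\in L^\infty(0,T;H^{0,1}_\mu)\cap L^2(0,T;H^{\frac14+\theta,1}_\mu)$.

{\rm(ii)} For $t\in[0,T]$ and $s\in\R$,
\begin{equation}\label{sup}
\|u_\Phi(t)\|_{H^{s,1}_\mu}\le C\|u_\Phi(0)\|_{H^{s+\nu,1}_\mu},\qquad\nu=\max(\tfrac14-\theta,0).
\end{equation}
Thus $u_\Phi\in L^\infty(0,T;H^{\frac14+\theta,1}_\mu)$ if $\theta\le\frac14$. If $\theta>\frac14$, the same holds if and only if $u_\Phi(0)\in H^{\frac14+\theta,1}_\mu$.
\end{theorem}

\begin{remark}
Inequality \eqref{energy} is \cite[(7.2)]{CWZ} without the factor $e^{Ct}$, and the condition $\pa_y^2u_0|_{y=0}=0$ is not needed. The bound in $L^\infty_tH^{\frac14+\theta,1}_\mu$ is stated in \cite[Theorem 1.1]{CWZ} for all $\theta\le\frac12$. For $\theta>\frac14$ it is false without the extra condition above; see Section \ref{sec:note}. Also, \cite[Lemma 7.1]{CWZ} controls this norm through $\cG$, hence in $L^2_t$. So (i) contains what is derived in \cite{CWZ}, and (ii) supplies the rest of the statement.
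\end{remark}

\begin{remark}
The shortest earlier route we know to Gevrey well-posedness of \eqref{eq:L} is that of \cite{DG,LMY}, which for a shear flow reduces to the $2\times2$ system \cite[(60)]{DK2}. It is very short if one accepts a smaller Gevrey radius, and we do not claim to shorten the proof of that weaker statement. It does not give \eqref{energy}. Moreover, recovering $u$ directly from that system loses $2\nu$ derivatives instead of $\nu$, and no radius is available at $t=0$ to absorb the difference. Our proof of existence, uniqueness and (i) uses no auxiliary problem. We use that system, with a new recovery step, only for (ii).
\end{remark}

The proof rests on the following points.

\begin{itemize}
\item[1.] The unknown $w$ obeys a closed equation whose coefficients have only a simple pole at $y=a$. So a weight vanishing at $a$ needs no cancellation, and the three $w$-terms of $\cE$ can be estimated together. This replaces \cite[Section 4 and Lemma 5.4]{CWZ}.

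\item[2.] For the weight $\phi_2$, which does not vanish at $a$, we subtract from $w/U''$ its value at $a$ and integrate by parts once. This replaces \cite[Lemma 5.2]{CWZ}.

\item[3.] The stream function is a real multiple of $u$ plus an integral of $w$ against a kernel which is \emph{bounded} across $a$. This replaces \cite[Lemma 6.3]{CWZ}. The piecewise decomposition of $u$ in \cite[Lemma 3.2]{CWZ}, with its singular integrals and its jump, is never needed.

\item[4.] For (ii), the integration by parts behind van der Corput's lemma improves a factor $1+|\xi|t$ to its square root.
\end{itemize}

The cancellation in $w$ comes from \cite{AWXY,MW}. The use of $w$ and $h$ near a critical point, and the favourable sign in point 2, come from \cite{GM}. The weights and indices are those of \cite{CWZ}. What we add is the treatment in points 1--3 and the recovery step in point 4.

For functions of $y$ alone, $\|\cdot\|$ is the norm of $L^2(\R_+)$, $\|f\|_\mu=\|\mu f\|$, and $\|f\|_{H^1_\mu}^2=\|f\|_\mu^2+\|f'\|_\mu^2$. From now on a bar denotes complex conjugation. Constants $C$ may depend on $U_0$, the cut-offs and $\theta_1$, but not on $t$, $\xi$, $\lambda$ or $u_0$.

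\section{The shear flow and the Fourier modes}\label{sec:modes}

\begin{lemma}\label{lem:shear}
There are $T_0\in(0,1]$ and a Lipschitz function $a(t)$ with $|a-1|\le\frac\delta2$ such that, for $t\le T_0$, we have $U'(t,a)=U''(t,0)=0$, $U''\ge\frac c2$ on $[\frac12,2]$, and
\[
|U'|+|U''|+|U'''|\le Ce^{-y},\qquad |U'|\ge C^{-1}\min(|y-a|,1)e^{-y}.
\]
\end{lemma}

\begin{proof}
$U$ is the heat flow on $\R$ of the odd extension of $U_0$. This extension is $C^3$, and its first three derivatives are bounded by $c^{-1}e^{-|y|}$. Oddness gives $U''(t,0)=0$, and comparison with $e^{t-y}$ gives the upper bounds. Next, $|U'-U_0'|\le Cte^{-y}$ because $\pa_tU'=U'''$, and $|U''-U_0''|\le C\sqrt t$ because $U_0''$ is Lipschitz. Hence for small $t$ the two lower bounds in \eqref{ass} persist with $\frac c2$ in place of $c$, and $U'$ changes sign in $[1-\frac\delta2,1+\frac\delta2]$. Its zero $a$ is Lipschitz since $\dot a=-U'''/U''$, and $|U'|\ge\frac c2|y-a|$ on $[\frac12,2]$.
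\end{proof}

Until the end of Section \ref{sec:u} we fix $\xi\in\R$, write $u,w,h$ for the Fourier transforms in $x$ at $\xi$, and put
\[
m=\langle\xi\rangle,\qquad L=\pa_t+i\xi U-\pa_y^2,\qquad\psi=\int_0^yu\,dz.
\]
Then \eqref{eq:L} reads
\begin{equation}\label{mode}
Lu=i\xi U'\psi,\qquad u|_{y=0}=0,\qquad u|_{t=0}\in X:=\{f\in H^1_\mu:f(0)=0\}.
\end{equation}

This is the heat equation perturbed by $f\mapsto i\xi(U'\int_0^yf-Uf)$, a bounded operator on both $L^2_\mu$ and $X$. Picard iteration therefore gives a solution in $C([0,T_0];X)$, depending continuously on $\xi$ and the data. The $L^2_\mu$ energy estimate shows that it is the only weak solution in $L^2_tX$. For $t>0$ all derivatives of $U$ are $O(e^{-y})$, locally uniformly in $t$. By parabolic regularity, $u$ is then smooth for $t>0$, with all derivatives in $L^2_\mu$. All computations below are made for $t>0$.

We shall use two rules, the second of which holds because $U$ solves the heat equation:
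\begin{equation}\label{rules}
(Lf)'=Lf'+i\xi U'f,\qquad L(U^{(j)}f)=U^{(j)}Lf-2U^{(j+1)}f'.
\end{equation}
Differentiating \eqref{mode}, and evaluating \eqref{mode} at $y=0$, we obtain
\begin{equation}\label{vort}
Lu'=i\xi U''\psi,\qquad u''|_{y=0}=0.
\end{equation}

\section{Three identities for the good unknown}

\begin{lemma}\label{lem:1}
Let $g=U''u''-U'''u'$. Then $Lw=-2g$, $w'|_{y=0}=0$, and
\begin{equation}\label{id1}
U'g=U''w'-U'''w.
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{rules} to $w=U'u'-U''u$. By \eqref{mode} and \eqref{vort} the two terms containing $\psi$ cancel, leaving $-2g$. The other claims follow from $w'=U'u''-U'''u$.
\end{proof}

Identity \eqref{id1} controls $g$ against any weight that vanishes at $a$. The next lemma treats the remaining weight.

\begin{lemma}\label{lem:2}
We have
\[
-\Re\int\phi_2^2g\overline w\,dy\le C\Big(\|w\|_{L^2(0,2)}^2+|w(a)|^2+|w(a)|\,\|u'\|\Big).
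\]
\end{lemma}

\begin{proof}
On $[\frac12,2]$ put $r=u'/U''$, $W=w/U''=U'r-u$ and $\kappa=\phi_2^2(U'')^3$. Then
\[
W'=U'r',\qquad\phi_2^2g\overline w=\kappa r'\overline W.
\]
Write $W=W(a)+Z$, so that $Z=O(|y-a|^2)$ and $2\Re(r'\overline Z)=(|Z|^2)'/U'$. Integration by parts produces no term at $y=a$, and gives
\begin{equation}\label{id2}
-2\Re\int\phi_2^2g\overline w\,dy=\int\Big(\frac\kappa{U'}\Big)'|Z|^2dy+2\Re\Big(\overline{W(a)}\int\kappa'r\,dy\Big).
\end{equation}
The singular coefficient is bounded from above:
\[
\Big(\frac\kappa{U'}\Big)'=\frac{\kappa'}{U'}-\frac{\kappa U''}{(U')^2}\le C\frac{\phi_2}{|U'|}-\frac1C\frac{\phi_2^2}{(U')^2}\le C.
\]
Since $|Z|\le C(|w|+|w(a)|)$ and $|r|\le C|u'|$, the lemma follows.
\end{proof}

The third identity deals with the nonlocal term.

\begin{lemma}\label{lem:3}
Let $V=U-U(t,a)$. Then
\begin{equation}\label{id3}
\psi=\frac V{U'}\,u-\int_0^y\frac V{(U')^2}\,w\,dz.
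\end{equation}
Consequently $|\Im(\psi\overline u)|\le C|u|\int_0^2|w|\,dz$ on $[0,2]$.
\end{lemma}

\begin{proof}
On $[0,2]$ we have $|V|\le C|y-a|^2\le C(U')^2$. Thus $Vu/U'-\psi$ is continuous across $a$. It vanishes at $y=0$, and for $y\ne a$ its derivative is $V(u/U')'=Vw/(U')^2$. This proves \eqref{id3}. The estimate follows because $V|u|^2/U'$ is real.
\end{proof}

\section{Gevrey regularity estimate of $w$ and $h$}

Collect the three weights into
\[
\rho=m(\alpha_1^2+\alpha_3^2)+m^{\frac34}\phi_2^2,
\]
and put
\begin{gather*}
E_1=\int\rho|w|^2dy,\qquad D_1=\int\rho|w'|^2dy,\qquad E=E_1+\|h\|^2,\\
D=m\|(\alpha_1w)'\|^2+m^{\frac34}\|(\alpha_2w)'\|^2+m\|\alpha_3w'\|^2+\|h'\|^2.
\end{gather*}
By Plancherel's theorem,
\begin{equation}\label{planch}
\cE=\int_\R e^{2\Phi}E\,d\xi,\qquad\cG=\int_\R e^{2\Phi}m^\sigma E\,d\xi,\qquad\cD=\int_\R e^{2\Phi}D\,d\xi.
\end{equation}

\begin{proposition}\label{prop:E}
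There is a constant $C_0$ such that $\frac d{dt}E+D\le C_0m^\sigma E$ almost everywhere in $(0,T_0)$.
\end{proposition}

We first record the size of the weight and of the energy.

\begin{lemma}
We have
\begin{gather}
\rho\ge C^{-1}m^{\frac34}e^{3y},\qquad\int_0^2\frac{dy}\rho\le Cm^{4\theta-1},\label{low}\\
|\pa_t\rho|+|\rho'|+m|\alpha_1'|^2+m|\alpha_2'|^2+\frac{m(\alpha_1^2+\alpha_3^2)}{e^y|U'|}\le Cm^{\frac14}\rho,\label{up}\\
C^{-1}\|u\|_{H^1_\mu}^2\le E\le Cm\|u\|_{H^1_\mu}^2.\label{coer}
\end{gather}
\end{lemma}

\begin{proof}
The first bound in \eqref{low} holds because $\alpha_1\ge C^{-1}\phi_1e^{3y/2}$ and $\max(\phi_1,\phi_2)=1$. Since $|y-a|\ge\frac\delta2$ where $\phi_1\neq0$, the condition on $\varphi$ gives $\alpha_1^2+\alpha_3^2\ge C^{-1}|y-a|^{1+\theta_1}$ on $[0,2]$. Hence, by \eqref{theta1},
\[
\int_0^2\frac{dy}\rho\le C\int_\R\frac{dz}{m^{3/4}+m|z|^{1+\theta_1}}=Cm^{-1+\frac{\theta_1}{4(1+\theta_1)}}\le Cm^{4\theta-1}.
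\]

On the support of $\phi_1$ we have $e^y|U'|\ge C^{-1}$, so $\alpha_1$, $\pa_t\alpha_1$ and $\alpha_1'$ are $O(e^{3y/2})$. The function $\alpha_3^2$ is Lipschitz, supported in $[\frac12,2]$, and at most $C|U'|$. Therefore $\rho$ and the left side of \eqref{up} are at most $Cme^{3y}$. With \eqref{low}, this proves \eqref{up}. It also proves the upper bound in \eqref{coer}, since $|w|\le Ce^{-y}(|u|+|u'|)$.

For the lower bound, use $u'=(U'')^{1/2}h$ on $[\frac34,\frac74]$ and $u'=(w+U''u)/U'$ elsewhere. On $[0,2]$ this gives $|u'|\le C(|u|+|w|+|h|)$. As $u|_{y=0}=0$, Gronwall's lemma in $y$ yields $\|u\|_{H^1(0,2)}^2\le CE$. For $y\ge2$, integrating $(u/U')'=w/(U')^2$ gives
\[
\mu(|u|+|u'|)\le Ce^{-\frac y2}|u(t,2)|+Ce^{\frac{3y}2}|w|+C\int_2^ye^{-\frac{y-z}2}e^{\frac{3z}2}|w|\,dz.
\]
By Young's convolution inequality, the right side has norm at most $CE^{1/2}$ in $L^2(2,\infty)$.
\end{proof}

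\begin{proof}[Proof of Proposition \ref{prop:E}]
{\bf Step 1.} Estimate of $w$. By Lemma \ref{lem:1},
\begin{align*}
\frac d{dt}E_1+2D_1={}&\Re\int\Big(w\,\pa_t\rho-2\rho'w'-4m(\alpha_1^2+\alpha_3^2)g\Big)\overline w\,dy\\
&-4m^{\frac34}\Re\int\phi_2^2g\overline w\,dy.
\end{align*}
Let $R=\int\rho(|w|+|w'|)|w|\,dy$. Identity \eqref{id1} gives $e^y|U'||g|\le C(|w|+|w'|)$, so by \eqref{up} the first term is at most $Cm^{1/4}R$. By \eqref{low},
\[
\sup_{[0,2]}|w|^2\le C\int_0^2(|w|+|w'|)|w|\,dy\le Cm^{-\frac34}R.
\]
Lemma \ref{lem:2} and \eqref{coer} then bound the second term by
\[
CR+Cm^{\frac38}R^{\frac12}E^{\frac12}\le Cm^{\frac14}R+Cm^{\frac12}E.
\]
Since $R\le E_1+(E_1D_1)^{1/2}$, we conclude that
\begin{equation}\label{step1}
\frac d{dt}E_1+\frac32D_1\le Cm^{\frac12}E.
\end{equation}

{\bf Step 2.} Estimate of $h$. Write $h=\beta u'$ with $\beta=\phi_3(U'')^{-1/2}$. By \eqref{vort},
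\[
Lh=i\xi\beta U''\psi+(\pa_t\beta-\beta'')u'-2\beta'u''.
\]
The functions $\beta$, $\beta'$ and $\pa_t\beta-\beta''$ are bounded; in the last one the fourth derivatives of $U$ cancel by the heat equation. Also $\beta'u''\overline h=\beta'(h'-\beta'u')\overline{u'}$. Testing with $h$ therefore gives
\[
\frac d{dt}\|h\|^2+\|h'\|^2\le C\|u'\|^2+2\Re\Big(i\xi\int\phi_3^2\psi\overline{u'}\,dy\Big).
\]
Integrate by parts and use $\Re(i\xi|u|^2)=0$. By Lemma \ref{lem:3}, \eqref{coer} and \eqref{low},
\begin{align*}
\Re\Big(i\xi\int\phi_3^2\psi\overline{u'}\,dy\Big)&=\xi\int(\phi_3^2)'\Im(\psi\overline u)\,dy\le Cm\|u\|\int_0^2|w|\,dy\\
&\le CmE\Big(\int_0^2\frac{dy}\rho\Big)^{\frac12}\le Cm^\sigma E.
\end{align*}
Thus $\frac d{dt}\|h\|^2+\|h'\|^2\le Cm^\sigma E$. Add this to \eqref{step1}. The proposition follows, because $|A+B|^2\le\frac32|A|^2+3|B|^2$ and \eqref{up} give $D\le\frac32D_1+\|h'\|^2+Cm^{1/4}E_1$.
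\end{proof}

\section{Gevrey regularity estimate of $u$}\label{sec:u}

This section is needed only for part (ii) of the theorem.

\begin{proposition}\label{prop:u}
There is a constant $C_1$ such that, for $t\le T_0$,
\[
\|u(t)\|_{H^1_\mu}\le C(1+mt)^{\frac12}N,\qquad\text{where }N=e^{C_1t\sqrt m}\|u|_{t=0}\|_{H^1_\mu}.
\]
\end{proposition}

Let $p\in C([0,T_0];H^1_\mu)$ and $q=\int_0^yp\,dz$ solve
\[
Lp=i\xi(u-U'q),\qquad p'|_{y=0}=0,\qquad p|_{t=0}=0.
\]
Existence, and smoothness for $t>0$, follow as for \eqref{mode}, using the Neumann heat semigroup. Put
\[
b_0=u-U'q,\qquad b_1=u'-U''q,\qquad\|f\|_*=\|f\|_\mu+\|f\|_{L^\infty}.
\]
Up to normalization, $q$ is the auxiliary function of \cite{DG}, $b_0$ is the unknown of \cite{LMY}, and the first two equations in \eqref{sys} below form the system \cite[(60)]{DK2}.

\begin{lemma}\label{lem:sys}
For a suitable $C_1$, we have $\|b_0\|_*+\|b_1\|_\mu\le CN$ and $\|p\|_*\le CmtN$.
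\end{lemma}

\begin{proof}
By \eqref{rules}, $(Lq)'=i\xi u$, and $Lq=-p'=0$ at $y=0$. Hence $Lq=i\xi\psi$. Now \eqref{mode}, \eqref{rules} and \eqref{vort} give
\begin{equation}\label{sys}
Lp=i\xi b_0,\qquad Lb_0=2U''p,\qquad Lb_1=2U'''p.
\end{equation}
At $y=0$ we have $p'=b_0=b_1'=0$, because $u$, $u''$, $q$ and $U''$ vanish there.

Suppose that $f$ or $f'$ vanishes at $y=0$. Testing $Lf$ with $e^yf$, and with $|f|^{n-2}f$ for even $n$, gives
\[
\frac d{dt}\|f\|_\mu\le\frac14\|f\|_\mu+\|Lf\|_\mu,\qquad\frac d{dt}\|f\|_{L^n}\le\|Lf\|_{L^n}.
\]
Apply the first inequality to $p,b_0,b_1$ and the second to $p,b_0$. Integrating in time and letting $n\to\infty$, we get
\[
\|p\|_*\le Cm\int_0^t\|b_0\|_*\,d\tau,\qquad\|b_0\|_*+\|b_1\|_\mu\le C\|u|_{t=0}\|_{H^1_\mu}+C\int_0^t\|p\|_*\,d\tau.
\]
Gronwall's lemma for $m^{-1/2}\|p\|_*+\|b_0\|_*+\|b_1\|_\mu$ gives the first claim. Inserting it in the inequality for $p$ gives the second.
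\end{proof}

Estimating $q$ by $\int|p|$ would cost the factor $mt$. Instead we use
\begin{equation}\label{rel}
U'p=b_1-b_0',
\end{equation}
which follows from the definitions, to integrate by parts away from the critical point.

\begin{proof}[Proof of Proposition \ref{prop:u}]
Fix $t$ and set
\[
\eps=(1+mt)^{-\frac12},\qquad\omega=e^yU',\qquad\zeta=\frac{e^y\omega}{\omega^2+\eps^2}.
\]
Since $\omega$ and $\omega'$ are bounded, $|\zeta|\le e^y/\eps$ and $|\zeta'|\le Ce^y/(\omega^2+\eps^2)$. By \eqref{rel},
\[
(q+\zeta b_0)'=\frac{\eps^2p}{\omega^2+\eps^2}+\zeta'b_0+\zeta b_1.
\]
Let $f=\eps^2|p|+|b_0|$, so that $\|f\|_*\le CN$ by Lemma \ref{lem:sys}. Integrating from $y=0$, where $q=b_0=0$, we find
\[
e^{-\frac y2}|q|\le\frac{\mu|b_0|}\eps+C\int_0^ye^{-\frac{y-z}2}\Big(\frac{\mu f}{\omega^2+\eps^2}+\frac{\mu|b_1|}\eps\Big)(z)\,dz.
\]
By Lemma \ref{lem:shear}, $|\omega|\ge C^{-1}\min(|y-a|,1)$. Hence
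\[
\Big\|\frac{\mu f}{\omega^2+\eps^2}\Big\|_{L^1(0,2)}\le CN\int_\R\frac{dz}{z^2+\eps^2}\le\frac{CN}\eps,\qquad
\Big\|\frac{\mu f}{\omega^2+\eps^2}\Big\|_{L^2(2,\infty)}\le CN.
\]
The kernel $e^{-y/2}$ lies in $L^1(\R_+)\cap L^2(\R_+)$, so Young's inequality gives $\|e^{-y/2}q\|\le CN/\eps$. Since $u=b_0+U'q$ and $u'=b_1+U''q$, we obtain $\|u\|_{H^1_\mu}\le CN/\eps$.
\end{proof}

\section{Proof of Theorem \ref{thm}}

Take $\lambda\ge\max(C_0,C_1+1)$ and $T=\min(T_0,\frac1{2\lambda})$. For almost every $\xi$ we have $\widehat u_0(\xi)\in X$. Let $\widehat u(t,\xi)$ be the corresponding solution of \eqref{mode}.

{\bf Step 1.} Existence, uniqueness and (i). The function $E$ is continuous on $[0,T]$ and locally Lipschitz for $t>0$. Since $\pa_t\Phi=-\lambda m^\sigma$, Proposition \ref{prop:E} gives
\[
\frac d{dt}\big(e^{2\Phi}E\big)+e^{2\Phi}\big(\lambda m^\sigma E+D\big)\le0.
\]
Integrating in $t$ and $\xi$ and using \eqref{planch}, we obtain \eqref{energy}. By \eqref{coer},
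\[
\cE(0)\le C\|u_\Phi(0)\|_{H^{\frac12,1}_\mu}^2,\qquad\|u_\Phi\|_{H^{0,1}_\mu}^2\le C\cE,\qquad\|u_\Phi\|_{H^{\frac14+\theta,1}_\mu}^2\le C\cG.
\]
So the inverse Fourier transform $u$ is well defined, solves \eqref{eq:L}, and satisfies (i). If a weak solution in $L^2(0,T;H^{0,1}_\mu)$ has zero data, then almost every Fourier mode is a weak solution of \eqref{mode} in $L^2(0,T;X)$ with zero data, and so vanishes. This proves uniqueness.

{\bf Step 2.} Proof of (ii). We have $1+mt\le m^{2\nu}(1+m^\sigma t)$ and $\sqrt m\le m^\sigma$. Hence Proposition \ref{prop:u} gives
\[
e^\Phi\|\widehat u(t,\xi)\|_{H^1_\mu}\le Cm^\nu(1+m^\sigma t)^{\frac12}e^{-m^\sigma t}e^{m^\sigma}\|\widehat u_0(\xi)\|_{H^1_\mu}\le Cm^\nu e^{m^\sigma}\|\widehat u_0(\xi)\|_{H^1_\mu}.
\]
Multiplying by $m^s$ and taking the norm in $L^2_\xi$ proves \eqref{sup}. For $s=\frac14+\theta$, the index $s+\nu$ equals $\frac12$ if $\theta\le\frac14$, and $s$ otherwise.

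Conversely, suppose that $u_\Phi\in L^\infty(0,T;H^{s,1}_\mu)$. Choose $t_n\to0$ along which the norm is bounded. Each mode is continuous in $t$ with values in $X$, so Fatou's lemma in $\xi$ gives $u_\Phi(0)\in H^{s,1}_\mu$. \qed

\section{Note on the range of $\theta$}\label{sec:note}

For $\theta>\frac14$, the extra condition in (ii) does not follow from the other hypotheses. Take
\[
u_0=\chi(y)\,e^{-\Dx^\sigma}f(x),\qquad0\ne\chi\in C_c^\infty(0,\infty),\qquad f\in H^{\frac12}(\R)\setminus H^{\frac14+\theta}(\R).
\]
This datum meets every assumption of \cite[Theorem 1.1]{CWZ}. By the last paragraph of the proof, $u_\Phi\notin L^\infty(0,T;H^{\frac14+\theta,1}_\mu)$ for any $\lambda$ and $T$. In this range \eqref{sup} gives $u_\Phi\in L^\infty(0,T;H^{\frac12,1}_\mu)$, which is therefore the best possible conclusion.

At the other end, $\theta>0$ was used only to satisfy \eqref{theta1}, which plays no part in Sections \ref{sec:modes} and \ref{sec:u}. Existence, uniqueness and \eqref{sup} thus remain true for $\theta=0$, that is, in Gevrey class $2$: if $e^{\Dx^{1/2}}u_0\in H^{\frac12,1}_\mu$ and $u_0|_{y=0}=0$, then $u_\Phi\in L^\infty(0,T;H^{\frac14,1}_\mu)$.

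\end{document}
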